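\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\calV}{\mathcal V}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfu}{\mathsf u}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Bridges and similarity without a Taylor term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Willard proved that two finite subdirectly irreducible algebras in a locally
finite Taylor variety are joined by a good Zhuk bridge exactly when they are
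similar. We remove the Taylor hypothesis. In every locally finite variety,
good bridges and Freese's perspectivity condition define the same equivalence
relation on the subdirectly irreducible members, finite or infinite. For finite
algebras, a difference algebra is a complete invariant of this relation. We use
it to determine when two arbitrary congruences of arbitrary finite algebras are
joined by a bridge. An example shows that local finiteness cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The two proofs of the CSP Dichotomy Theorem, by Bulatov \cite{bulatov} and Zhuk
\cite{zhuk2020}, both compare congruence covers in different finite algebras.
Bulatov asks whether the covers can be separated by a unary polynomial. Zhuk
asks whether they are joined by a 4-ary relation called a ``bridge,'' a tool
which also appears in his later work \cite{zhuk2024,zhuk2026}. An older means of
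comparison is Freese's similarity relation between subdirectly irreducible
algebras in a congruence modular variety \cite{freese}.

Willard \cite{similar} extended similarity to varieties with a weak difference
term. He characterized it there in three ways: by isomorphism of difference
algebras $D(\m A)$, by a perspectivity condition, and by ``similarity bridges.''
The last are bridges between the monoliths which satisfy a condition (B3) not
required by Zhuk. He then proved \cite[Corollary 6.11]{bridges} that, for finite
algebras in a locally finite variety with a Taylor term, two meet-irreducible
congruences have similar quotients if and only if they are joined by a ``good''
bridge in Zhuk's sense. The proof depends on the Maltsev operation which a weak
difference term induces on the classes of an abelian congruence.

We show here that no Maltsev condition is needed. Our main result,
Theorem~\ref{thm:main}, concerns subdirectly irreducible algebras of any
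cardinality in \emph{any} locally finite variety. It says that the existence of
a good bridge, the existence of a good bridge satisfying (B3), and the
perspectivity condition are equivalent. For finite algebras they are also
equivalent to $D(\m A)\cong D(\m B)$, for a construction $D$ extending
Willard's, and to Bulatov's inseparability in some subdirect product
(Corollary~\ref{cor:sep}). For finite algebras we then remove meet-irreducibility
and goodness as well (Theorem~\ref{thm:all}). One feature of the Taylor case is
necessarily lost: a bridge between similar algebras cannot always be made to
project onto the whole monoliths. When it can, there is a similarity bridge.

Sections~\ref{sec:defs} and~\ref{sec:bridge} contain definitions and elementary
facts. In Section~\ref{sec:min} we prove the lemmas which take the place of the
weak difference term. In Section~\ref{sec:good} we show that a bridge between
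abelian minimal congruences satisfies (B3) once its trace is made as large as
possible; this sharpens \cite[Theorem 6.10]{bridges} even for finite Taylor
algebras. The main results are in Section~\ref{sec:sim}, and
Section~\ref{sec:ex} gives examples which limit further extensions.

\section{Notation and background results} \label{sec:defs}

Our notation is that of \cite{bridges}. In particular, $0_A$ is the equality
relation on $A$, and $\Pol_n(\m A)$ is the set of $n$-ary polynomials of $\m A$.
For congruences, both $(\psi,\tau)\nearrow(\delta,\delta')$ and
$(\delta,\delta')\searrow(\psi,\tau)$ mean that $\tau\wedge\delta=\psi$ and
$\tau\vee\delta=\delta'$. A unary map $f$ \emph{separates} $a,b$ if
$f(a)\ne f(b)$, \emph{collapses} a binary relation if it separates none of its
pairs, and is \emph{idempotent} if $ff=f$.

\begin{df}
An \emph{anchor} of $\m A$ is a subuniverse of $\m A^2$ properly containing
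$0_A$. It is \emph{minimal} if it contains no other anchor.
\end{df}

The anchor generated by a pair $a\ne b$ is
$\{(f(a),f(b)):f\in\Pol_1(\m A)\}$. If an anchor $L$ is contained in a minimal
congruence $\mu$, then $\mu$ is the transitive closure of $L\cup L^{-1}$, because
that closure is a congruence. We use this fact often.

\begin{df}
The \emph{centralizer} $(0:L)$ of an anchor $L$ consists of the pairs
$(a,a')\in A^2$ such that
\[
k(\bar u_1,a)=k(\bar u_2,a)\iff k(\bar u_1,a')=k(\bar u_2,a')
\]
for all $r\geq1$, all $k\in\Pol_{r+1}(\m A)$, and all $\bar u_1,\bar u_2\in A^r$
which are coordinatewise $L$-related.
\end{df}

This is an equivalence relation preserved by unary polynomials, so it is a
congruence. It decreases as $L$ increases, and it is the usual centralizer when
$L$ is a congruence. A nonzero congruence $\mu$ is \emph{abelian} if
$\mu\le(0:\mu)$. Any congruence $\theta$ with $\theta\wedge\mu=0$ satisfies
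$\theta\le(0:\mu)$.

Suppose $\m A$ lies in a locally finite variety. A clone generated by finitely
many polynomials of $\m A$ has finitely many members of each arity, since these
all arise from terms by substituting one fixed tuple of constants. In particular,
finitely generated submonoids of $\Pol_1(\m A)$ are finite. For
$q\in\Pol_2(\m A)$, put $q^0(x,y)=x$ and $q^{j+1}(x,y)=q^j(q(x,y),y)$. This
sequence is eventually periodic, so some $m=q^n$ with $n\ge1$ satisfies
\begin{equation}\label{eq:iter}
m(m(x,y),y)=m(x,y)\quad\text{for all $x,y\in A$}.
\end{equation}
We call such an $m$ an \emph{idempotent iterate} of $q$.

We need three facts from tame congruence theory. For congruences
$\delta\prec\theta$ of a finite algebra $\m A$, a \emph{$(\delta,\theta)$-minimal
set} is an inclusion-minimal set of the form $f(A)$ with $f\in\Pol_1(\m A)$ and
$f(\theta)\nsubseteq\delta$.

\begin{prp}[{\cite[Theorems 2.8, 2.11, 7.2 and Lemma 5.24]{tct}}]\label{prp:tct}
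Let $\delta\prec\theta$ be congruences of a finite algebra $\m A$.
\begin{enumerate}
\item If $U$ is a $(\delta,\theta)$-minimal set, then
$\theta|_U\nsubseteq\delta$. For every $f\in\Pol_1(\m A)$ with
$f(\theta|_U)\nsubseteq\delta$ there is $g\in\Pol_1(\m A)$ such that $gf$ is the
identity on $U$.
\item If $\theta/\delta$ is nonabelian, then there are
$(0,1)\in\theta\setminus\delta$ and $q\in\Pol_2(\m A)$ with
$q(0,0)=q(0,1)=q(1,0)=0$ and $q(1,1)=1$.
\item If $\delta=0_A$ and $\theta$ is nonabelian, then any two minimal anchors
contained in $\theta$ are equal or are inverse to each other.
\end{enumerate}
\end{prp}

\section{Bridges and their traces} \label{sec:bridge}

Algebras in this section are arbitrary, and share a signature. The next two
definitions come from \cite{zhuk2020,similar,bridges}.

\begin{df}
Let $L,R$ be anchors of $\m A,\m B$. A \emph{bridge} from $\m A$ to $\m B$ with
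\emph{left anchor} $L$ and \emph{right anchor} $R$ is a subuniverse
$T\le\m A^2\times\m B^2$ such that
\begin{itemize}
\item[(B1)] $\pr_{1,2}(T)=L$ and $\pr_{3,4}(T)=R$;
\item[(B2)] $a_1=a_2\iff b_1=b_2$ whenever $(a_1,a_2,b_1,b_2)\in T$.
\end{itemize}
Its \emph{trace} is $\tr(T)=\{(a,b):(a,a,b,b)\in T\}$. A bridge may or may not
satisfy
\begin{itemize}
\item[(B3)] $(a_1,b_1),(a_2,b_2)\in\tr(T)$ whenever $(a_1,a_2,b_1,b_2)\in T$.
\end{itemize}
A tuple in $T$ is \emph{trivial} if its first two entries are equal.
\end{df}

\begin{df}
Suppose $\m A,\m B$ are subdirectly irreducible with monoliths $\mu,\kappa$.
A bridge $T$ from $\m A$ to $\m B$ is \emph{good} if $T\cap(\mu\times\kappa)$
contains a nontrivial tuple. A \emph{similarity bridge} is a bridge with anchors
$\mu,\kappa$ which satisfies (B3).
\end{df}

If $T$ is good, then $T\cap(\mu\times\kappa)$ is a bridge with anchors inside the
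monoliths, and it inherits (B3) from $T$. The bridges from $(\m A,\rho)$ to
$(\m B,\sigma)$ considered in \cite{zhuk2020,bridges}, where $\rho,\sigma$ are
congruences, are exactly the preimages of the bridges from $\m A/\rho$ to
$\m B/\sigma$. Goodness and (B3) are unaffected by this correspondence, so we
lose nothing by taking $\rho$ and $\sigma$ to be zero.

We compose bridges as binary relations between pairs. Suppose $T$ has anchors
$L,R$ and $T'$ has anchors $L',R'$, where $R$ and $L'$ are anchors of the same
algebra. If $L'\subseteq R$, then $T\circ T'$ is a bridge with right anchor $R'$
and left anchor inside $L$. The symmetric statement holds if $R\subseteq L'$.
In both cases $\tr(T\circ T')=\tr(T)\circ\tr(T')$. Composition and converse
preserve (B3).

The trace $S$ of a bridge $T$ is a subdirect subuniverse of $\m A\times\m B$.
Each polynomial of $\m S$ therefore induces polynomials of $\m A$ and $\m B$,
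which we denote by the same letter, and each polynomial of $\m A$ or $\m B$
\emph{lifts} to one of $\m S$. Polynomials of $\m S$, acting coordinatewise,
preserve $T$. Hence for $f\in\Pol_1(\m S)$ and $\sft=(a_1,a_2,b_1,b_2)\in T$,
\begin{equation}\label{eq:collapse}
f(a_1)=f(a_2)\iff f(b_1)=f(b_2).
\end{equation}
When these equalities hold we say that $f$ \emph{collapses} $\sft$. Conversely,
suppose $S\le\m A\times\m B$ is subdirect, $a_1\ne a_2$, and
\eqref{eq:collapse} holds for all $f\in\Pol_1(\m S)$. Then
$\{f(\sft):f\in\Pol_1(\m S)\}$ is a bridge, which we say is \emph{generated by
$\sft$ over $S$}.

\begin{lm}[cf.\ {\cite[Lemma 4.15]{bridges}}]\label{lm:cent}
Let $T$ be a bridge with anchors $L,R$ and trace $S$. If $(a,b),(a',b')\in S$,
then $(a,a')\in(0:L)\iff(b,b')\in(0:R)$.
\end{lm}

\begin{proof}
Let $k\in\Pol_{r+1}(\m S)$ and $(u_1^j,u_2^j,v_1^j,v_2^j)\in T$ for
$1\le j\le r$. By (B2),
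\begin{equation}\label{eq:transfer}
k(\bar u_1,a)=k(\bar u_2,a)\iff k(\bar v_1,b)=k(\bar v_2,b),
\end{equation}
and likewise for $(a',b')$. Every choice of a polynomial and anchor pairs, in
either algebra, lifts to such data.
\end{proof}

\begin{df}
Let $L$ be an anchor of $\m A$, and let $\m L$ be the corresponding subalgebra
of $\m A^2$.
\begin{enumerate}
\item $\Omega_L$ is the largest congruence of $\m L$ which \emph{saturates}
$0_A$, that is, for which $0_A$ is a union of classes.
\item $\Delta_L$ is the congruence of $\m L$ generated by the pairs
$((a,a),(a',a'))$ with $(a,a')\in(0:L)$.
\end{enumerate}
\end{df}

Thus $\Omega_L$ is the syntactic congruence of $0_A$: it relates $\xi$ to $\eta$
exactly when $F(\xi)\in0_A\iff F(\eta)\in0_A$ for all $F\in\Pol_1(\m L)$. These
$F$ are the maps $(x_1,x_2)\mapsto(k(\bar u_1,x_1),k(\bar u_2,x_2))$, with $k$ a
polynomial of $\m A$ and $\bar u_1,\bar u_2$ coordinatewise $L$-related. It
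follows that $\Delta_L\le\Omega_L$ and that both, viewed as 4-ary relations, are
bridges with anchors $L,L$ and trace $(0:L)$. Moreover $\Delta_L$ satisfies
(B3), because being coordinatewise $(0:L)$-related is a congruence of $\m L$.

\begin{lm}\label{lm:syn}
If there is a bridge with anchors $L,R$, then $\m L/\Omega_L\cong\m R/\Omega_R$.
\end{lm}

\begin{proof}
Let $T$ be the bridge, and let $\Omega$ be the largest congruence of $\m T$
saturating the set of trivial tuples. That set is the preimage of $0_A$ under
the surjection $\m T\to\m L$. So $\Omega$ contains the kernel of this map and
corresponds to $\Omega_L$. Thus $\m T/\Omega\cong\m L/\Omega_L$, and
symmetrically $\m T/\Omega\cong\m R/\Omega_R$.
\end{proof}

\section{Minimal congruences in locally finite varieties}\label{sec:min}

Throughout this section, $\m A$ belongs to a locally finite variety and $\mu$ is
a minimal congruence of $\m A$. Iterating polynomials and comparing their
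``twins'' are standard techniques for finite algebras; see \cite{tct,kearnes}.
We adapt them to a setting in which minimal sets are not available.

\begin{lm}\label{lm:common}
For any anchors $L,L'\subseteq\mu$ there is a bridge from $\m A$ to $\m A$ whose
left and right anchors are contained in $L$ and $L'$ respectively.
\end{lm}

\begin{proof}
Choose a nondiagonal pair in each of $L,L'$. In a sufficiently large finite
subalgebra these two pairs generate the same congruence. A nontrivial class of
that congruence is a finite set $X$ on which both $L\cup L^{-1}$ and
$L'\cup(L')^{-1}$ induce connected graphs. Take such a set $X\subseteq A$ of
least size subject to $|X|\ge2$. Its images under unary polynomials are again
connected in both graphs, so each unary polynomial is injective or constant on
$X$. Choose nondiagonal pairs $(a_1,a_2)\in L\cap X^2$ and
$(b_1,b_2)\in L'\cap X^2$. Then $(a_1,a_2,b_1,b_2)$ generates the required
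bridge over $0_A$.
\end{proof}

\begin{lm}\label{lm:idem}
Let $X\subseteq A^r$ be a product of $\mu$-classes, $\bar u_1,\bar u_2\in X$, and
$f\in\Pol_r(\m A)$. Put $c=f(\bar u_1)$ and $Y=c/\mu$. Suppose
$d\in Y\setminus\{c\}$ and
\begin{equation}\label{eq:dom}
g(c)\ne g(d)\ \Longrightarrow\ gf(\bar u_1)\ne gf(\bar u_2)
\qquad\text{for all $g\in\Pol_1(\m A)$}.
\end{equation}
Then there is $w\in\Pol_1(\m A)^r$, viewed as a map $A\to A^r$, such that
$w(Y)\subseteq X$ and $fw$ is idempotent and separates $c,d$.
\end{lm}

Note that \eqref{eq:dom} is automatic if $d=f(\bar u_2)$.

\begin{proof}
Since $(c,d)$ generates $\mu$, we can join $\bar u_1$ to $\bar u_2$, changing one
coordinate at a time, by a path in $X$ whose edges are $\{w(c),w(d)\}$ for $w$ in
a finite set $W\subseteq\Pol_1(\m A)^r$. Each $w\in W$ maps $Y$ into $X$, and $f$
maps $X$ into $Y$.

If a unary polynomial $g$ separates $c,d$, then $gf$ is not constant on the path,
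by \eqref{eq:dom}. So $gfw$ separates $c,d$ for some $w\in W$. Starting from
$g_0=\mathrm{id}$, we obtain polynomials $g_{j+1}=g_jfw_j$, with $w_j\in W$, all
of which separate $c,d$. They lie in the finite monoid generated by
$\{fw:w\in W\}$. Hence $g_i=g_j$ for some $i<j$; that is, $g_i=g_ih$ where
$h=fw_i\cdots fw_{j-1}$. Let $e$ be an idempotent positive power of $h$. As
$g_ie=g_i$, the map $e$ separates $c,d$. By its construction, $e$ has the form
$fw$ with $w(Y)\subseteq X$.
\end{proof}

\begin{lm}\label{lm:twin}
Suppose $\mu$ is abelian, $m\in\Pol_2(\m A)$ satisfies \eqref{eq:iter}, $a\in A$,
and $e=m(\cdot,a)$. Then $e(m(e(x),y))=e(x)$ for all $x\in A$ and $y\in a/\mu$.
\end{lm}

\begin{proof}
The element $z=m(e(x),y)$ is $\mu$-related to $m(e(x),a)=e(x)$, and
$m(z,y)=m(e(x),y)$. As $\mu$ is abelian, we may replace $y$ by $a$ in the last
equation, keeping $z$ fixed. This gives $e(z)=e(x)$.
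\end{proof}

The next lemma is our substitute for subtraction. It cancels the dependence of a
polynomial on one variable while keeping a prescribed pair separated.

\begin{lm}\label{lm:cancel}
Suppose $\mu$ is abelian, $k\in\Pol_{r+1}(\m A)$, and $a\in A$. Suppose that
$f=k(\cdot,a)$ and $X,\bar u_1,\bar u_2,c,d$ satisfy the hypotheses of
Lemma~\ref{lm:idem}. Then there is $\ell\in\Pol_2(\m A)$ such that
\begin{enumerate}
\item $\ell(c,a)\ne\ell(d,a)$;
\item for each $\bar u\in X$, the map $y\mapsto\ell(k(\bar u,y),y)$ is constant
on $a/\mu$.
\end{enumerate}
\end{lm}

\begin{proof}
Take $w$ from Lemma~\ref{lm:idem}, and put $e=fw$ and $q(x,y)=k(w(x),y)$. Let
$m=q^n$ be an idempotent iterate of $q$. Then $q(\cdot,a)=m(\cdot,a)=e$. Define
$\ell(z,y)=e(q^{n-1}(z,y))$. Since $\ell(\cdot,a)=e$, item (1) holds. For the
tuple $\bar u_0=w(e(c))\in X$ and all $y\in a/\mu$, Lemma~\ref{lm:twin} gives
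\[
\ell(k(\bar u_0,y),y)=e(m(e(c),y))=e(c).
\]
So (2) holds for $\bar u_0$. As $\mu$ is abelian, it holds for every
$\bar u\in X$.
\end{proof}

For nonabelian $\mu$ we use a version of the pseudo-meet operation of
\cite[Lemma 4.15]{tct}.

\begin{lm}\label{lm:meet}
If $\mu$ is nonabelian, then there are $U\subseteq A$, $1\in U$ and
$p\in\Pol_2(\m A)$ such that
\begin{enumerate}
\item $p(x,1)=p(1,x)=p(x,x)=x$ for all $x\in U$;
\item for each $(a_1,a_2)\in\mu\setminus0_A$ there is $f\in\Pol_1(\m A)$ with
$f(A)\subseteq U$ and $\{f(a_1),f(a_2)\}=\{o,1\}$ for some $o\ne1$.
\end{enumerate}
\end{lm}

\begin{proof}
Choose a polynomial $k$, $\mu$-related tuples $\bar u_1,\bar u_2$, and
$(a,a')\in\mu$ such that $k(\bar u_1,a')=k(\bar u_2,a')$ while
$c=k(\bar u_1,a)$ and $d=k(\bar u_2,a)$ are distinct. Take a finite subalgebra
$\m A_0$ which contains these elements and the constants of $k$, and in which
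$\theta=\Cg^{\m A_0}(c,d)$ relates $a$ to $a'$ and $\bar u_1$ to $\bar u_2$.
If $\delta\prec\theta$, then $(c,d)\notin\delta$, so $\theta/\delta$ is
nonabelian. Proposition~\ref{prp:tct}(2) therefore gives
$(0,1)\in\mu\setminus0_A$ and $q\in\Pol_2(\m A)$ acting as meet on $\{0,1\}$.

Let $\mathcal C$ be the clone on $A$ generated by $q$ and the constant $1$. Among
its finitely many idempotent unary members fixing $0$ and $1$, choose $e$ with
inclusion-minimal range $U$. If a unary $g\in\mathcal C$ fixes $0,1$ and has
range inside $U$, then every idempotent positive power of $g$ has range $U$, and
so is the identity on $U$.

Let $m$ be an idempotent iterate of $e(q(x,y))$. It acts as meet on $\{0,1\}$. By
the previous paragraph, $m(x,1)=x$ on $U$, and some power $h$ of $m(1,\cdot)$ is
inverse to $m(1,\cdot)$ on $U$. Put $p(x,y)=m(x,h(y))$. For $x\in U$ we have
$p(x,1)=p(1,x)=x$, and by \eqref{eq:iter},
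\[
p(x,x)=m(m(1,h(x)),h(x))=m(1,h(x))=x.
\]
For (2), join $0$ to $1$ by a path whose edges are polynomial images of
$\{a_1,a_2\}$, and apply $e$. Some resulting edge has exactly one end equal to
$1$.
\end{proof}

\section{Good bridges without a Taylor term}\label{sec:good}

In this section $\m A,\m B$ belong to a locally finite variety, $\mu,\kappa$ are
minimal congruences of $\m A,\m B$, and $T$ is a bridge from $\m A$ to $\m B$
with anchors $L\subseteq\mu$ and $R\subseteq\kappa$. We write $S=\tr(T)$.
The first theorem extends \cite[Theorem 6.6 and Lemma 6.8]{bridges}.

\begin{thm}\label{thm:nonab}
Suppose $\m A$ and $\m B$ are subdirectly irreducible. If $\mu$ is nonabelian,
then so is $\kappa$, and $S$ is the graph of an isomorphism $\m A\cong\m B$.
\end{thm}

\begin{proof}
Take $U,1,p$ from Lemma~\ref{lm:meet}, and lift $p$ to $\m S$. The anchor $L$
contains $(o,1)$ or $(1,o)$ for some $o\in U\setminus\{1\}$. As $p(o,o)=p(1,o)$
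and $p(o,1)\ne p(1,1)$, we have $(o,1)\in\mu\setminus(0:L)$. Hence $(0:L)=0_A$.
If $\kappa$ is nonabelian, then likewise $(0:R)=0_B$, and Lemma~\ref{lm:cent}
shows that $S$ is the graph of an isomorphism.

Assume for a contradiction that $\kappa$ is abelian, so that $\kappa\le(0:R)$.
By Lemma~\ref{lm:cent}, for each $\sft=(a_1,a_2,b_1,b_2)\in T$ there is a unique
$z=z(\sft)\in A$ with $(z,b_1),(z,b_2)\in S$. Clearly $z(f(\sft))=f(z(\sft))$ for
$f\in\Pol_1(\m S)$. Call $\sft$ \emph{special} if $z\in U$ and
$\{a_1,a_2\}=\{o,1\}$ for some $o\in U\setminus\{1\}$. By
Lemma~\ref{lm:meet}(2), every nontrivial tuple has a special polynomial image.
For special $\sft$ we claim that
\begin{equation}\label{eq:special}
\text{$p(\cdot,z)$ or $p(z,\cdot)$ separates $o,1$.}
\end{equation}
Otherwise $p(\cdot,(z,b_1))$ and $p((z,b_2),\cdot)$ collapse $\sft$, so
$p(b_1,b_1)=p(b_2,b_1)=p(b_2,b_2)$. Then $x\mapsto p(x,x)$ collapses $\sft$,
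which is impossible since it fixes $o$ and $1$.

Both polynomials in \eqref{eq:special} send $1$ and $z$ to $z$. Applying a lift
of the appropriate one to a special tuple, we get a nontrivial tuple satisfying
$z\in\{a_1,a_2\}$. This property passes to polynomial images, so some special
tuple $\sft$ has $z\in\{o,1\}$. By \eqref{eq:special}, $z=1$.

For this tuple put $s=(1,b_1)\in S$. Let $m$ be an idempotent iterate of $p$ in
$\m S$, and let $e=m(\cdot,s)$ and $F(y)=e(m(e(s),y))$. Lemma~\ref{lm:twin},
applied in $\m B$, gives $F(b_1)=F(b_2)$. In $\m A$, however, $m$ acts as meet on
$\{o,1\}$, so $F$ fixes $o$ and $1$. This contradicts \eqref{eq:collapse}.
\end{proof}

We turn to the abelian case. We first treat polynomials which are constant on a
whole $\mu$-class, and then use Lemma~\ref{lm:cancel} to reduce to these.

\begin{lm}\label{lm:class}
Suppose $\kappa$ is abelian, $\sfu=(u_1,u_2,v_1,v_2)\in T$, and
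$s=(u',v_2)\in S$. Let $X$ be a $\mu$-class and $p\in\Pol_2(\m A)$. If
$p(\cdot,u_2)$ is constant on $X$, then so is $p(\cdot,u')$.
\end{lm}

\begin{proof}
Suppose $f=p(\cdot,u')$ is not constant on $X$, and let $Y$ be the $\mu$-class
containing $f(X)$. Lemma~\ref{lm:idem} gives $w\in\Pol_1(\m A)$ such that
$w(Y)\subseteq X$ and $fw$ is idempotent and not constant on $Y$. Lift $p$ and
$w$ to $\m S$. In $\m S$, let $m$ be an idempotent iterate of $p(w(x),y)$, and
put
\[
e=m(\cdot,s),\qquad k(x,y)=e(m(e(x),y)).
\]
On $A$ we have $e=fw$. Lemma~\ref{lm:twin}, applied in $\m B$, gives
$k(b,v_1)=k(b,v_2)=e(b)$ for all $b\in B$. Hence $k(s',\cdot)$ collapses $\sfu$
for every $s'\in S$, and so
\begin{equation}\label{eq:dead}
k(a,u_1)=k(a,u_2)\quad\text{for all $a\in A$}.
\end{equation}

As $L\cup L^{-1}$ connects $Y$, there is $\sft=(a_1,a_2,b_1,b_2)\in T$ with
$a_1,a_2\in Y$ which $e$ does not collapse. The tuple
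\[
k(\sft,\sfu)=(k(a_1,u_1),\,k(a_2,u_2),\,e(b_1),\,e(b_2))\in T
\]
is then nontrivial. By \eqref{eq:dead}, $k(a_1,u_2)\ne k(a_2,u_2)$. Now
$k(x,u_2)$ is a function of $p(we(x),u_2)$. So $p(\cdot,u_2)$ separates the
elements $we(a_1),we(a_2)$ of $X$.
\end{proof}

\begin{thm}\label{thm:ab}
Suppose $\mu$ and $\kappa$ are abelian.
\begin{enumerate}
\item If $(a_1,a_2,b_1,b_2)\in T$, then $(a_i,b_i)\in(0:L)\circ S$ for $i=1,2$.
\item $T'=\Delta_L\circ T\circ\Delta_R$ is a bridge which contains $T$, has
anchors $L,R$, and satisfies \textup{(B3)}.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We may assume $i=1$, since reversing both pairs in every tuple of $T$
changes neither the trace nor the centralizers. We claim that
\begin{equation}\label{eq:key}
k(\bar u_1,a_1)=k(\bar u_2,a_1)\iff k(\bar v_1,b_1)=k(\bar v_2,b_1)
\end{equation}
whenever $k\in\Pol_{r+1}(\m S)$ and $(u_1^j,u_2^j,v_1^j,v_2^j)\in T$ for
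$1\le j\le r$.

By the symmetry between $\m A$ and $\m B$, it is enough to assume that the left
equation fails and show that the right one fails. Apply Lemma~\ref{lm:cancel}
with $a=a_1$ and $d=k(\bar u_2,a_1)$. Lift the resulting $\ell$ to $\m S$ and put
$k'(\bar x,y)=\ell(k(\bar x,y),y)$. Then $k'(\bar u_2,\cdot)$ is constant on
$a_1/\mu$, and
\[
k'(\bar u_1,a_1)\ne k'(\bar u_2,a_1)=k'(\bar u_2,a_2).
\]
Since $k'$ preserves $T$, (B2) gives
\begin{equation}\label{eq:ne}
k'(\bar v_1,b_1)\ne k'(\bar v_2,b_2).
\end{equation}
Choose $s^j=(z^j,v_2^j)\in S$ for $1\le j\le r$. By $r$ applications of
Lemma~\ref{lm:class}, each replacing one $u_2^j$ with $z^j$, the polynomial
$k'(\bar z,\cdot)$ is constant on $a_1/\mu$. Thus $k'(\bar s,\cdot)$ collapses
$(a_1,a_2,b_1,b_2)$, which gives $k'(\bar v_2,b_1)=k'(\bar v_2,b_2)$. With
\eqref{eq:ne} this yields $k'(\bar v_1,b_1)\ne k'(\bar v_2,b_1)$, and hence
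$k(\bar v_1,b_1)\ne k(\bar v_2,b_1)$. This proves \eqref{eq:key}.

Now choose $a$ with $(a,b_1)\in S$. Comparing \eqref{eq:key} with
\eqref{eq:transfer} for the pair $(a,b_1)$ shows that $(a_1,a)\in(0:L)$.

(2) The relation $T'$ contains $T$ and is a bridge with anchors $L,R$ and trace
$(0:L)\circ S\circ(0:R)$. Condition (B3) follows from item (1) and the fact that
$\Delta_L$ and $\Delta_R$ satisfy (B3).
\end{proof}

\begin{rem}
For finite subdirectly irreducible algebras in a Taylor variety, $\Delta_L$ and
$\Delta_R$ are the optimal bridges of \cite[Lemma 6.2]{bridges}. In that case
\cite[Theorem 6.10]{bridges} says that $T'$ \emph{contains} a bridge with the
same anchors and trace which satisfies (B3).
\end{rem}

\section{From bridges to similarity}\label{sec:sim}

Let $\calV$ be a locally finite variety. For subdirectly irreducible
$\m A,\m B\in\calV$, write $\m A\sim\m B$ if there is a good bridge from $\m A$
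to $\m B$.

\begin{lm}\label{lm:equiv}
The relation $\sim$ is an equivalence relation. If $\m A\sim\m B$, and $L,R$ are
anchors contained in the respective monoliths, then some bridge from $\m A$ to
$\m B$ has its anchors inside $L$ and $R$.
\end{lm}

\begin{proof}
Take a bridge from $\m A$ to $\m B$ with anchors $L_1,R_1$ inside the monoliths.
Compose it with the bridge given by Lemma~\ref{lm:common} for $R_1,R$. The result
has its right anchor inside $R$. Doing the same on the left proves the second
assertion. If also $\m B\sim\m C$, choose a bridge from $\m B$ to $\m C$ with
anchors inside the monoliths, let $R$ be its left anchor, and compose. This
proves transitivity. Reflexivity and symmetry are clear.
\end{proof}

\begin{df}
Suppose $\m A\in\calV$ is subdirectly irreducible and its monolith $\mu$ contains
a minimal anchor $L$, as it does whenever $\m A$ is finite. Put
$D(\m A)=\m L/\Omega_L$ if $\mu$ is abelian, and $D(\m A)=\m A$ otherwise.
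\end{df}

By Lemmas~\ref{lm:common} and~\ref{lm:syn}, the isomorphism type of $D(\m A)$
does not depend on $L$. We next show that $D(\m A)$ retains the main properties
of the construction of Hagemann and Herrmann \cite{hh}, Freese \cite{freese} and
Willard \cite{similar}.

\begin{thm}\label{thm:D}
Suppose $\m A\in\calV$ is subdirectly irreducible, and its monolith $\mu$ is
abelian and contains a minimal anchor $L$. Then $D(\m A)$ is subdirectly
irreducible and $\m A\sim D(\m A)$. The monolith $\varphi$ of $D(\m A)$ satisfies
$(0:\varphi)=\varphi$, and some subuniverse of $D(\m A)$ is a transversal for
$\varphi$.
\end{thm}

\begin{proof}
Write $\m D=\m L/\Omega_L$ and $\alpha=(0:L)$, so that $\mu\le\alpha$. Let
$[c_1,c_2]$ denote the $\Omega_L$-class of $(c_1,c_2)$, and let
$D^o=\{[c,c]:c\in A\}$. Theorem~\ref{thm:ab}(1), applied to the bridge
$\Omega_L$, shows that $[c_1,c_2]=[c_1',c_2']$ implies $(c_1,c_1')\in\alpha$.
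Hence $\pi([c_1,c_2])=[c_1,c_1]$ defines a retraction of $\m D$ onto the
subuniverse $D^o$. Let $\varphi=\ker\pi$. Then $D^o$ is a transversal for
$\varphi$, and
\begin{equation}\label{eq:phi}
([c_1,c_2],[c_1',c_2'])\in\varphi\iff(c_1,c_1')\in\alpha\iff(c_2,c_2')\in\alpha.
\end{equation}

We first show that $\varphi$ is minimal. It is nonzero since $D^o\ne D$. Let
$0\ne\theta\le\varphi$. By the maximality of $\Omega_L$, the congruence $\theta$
relates some $[c_1,c_2]$ with $c_1\ne c_2$ to an element of $D^o$, which must be
$[c_1,c_1]$. The pair $(c_1,c_2)$ generates the anchor $L$. Applying unary
polynomials of $\m A$ therefore gives $(\xi,\pi(\xi))\in\theta$ for all
$\xi\in D$. Thus $\theta=\varphi$.

Next fix $(a_1,a_2)\in L\setminus0_A$. Let $T\le\m A^2\times\m D^2$ consist of
the tuples
\[
\bigl(k(a_1,a_2),\ k(a_2,a_2),\ [k(a_1,a_1),k(a_1,a_2)],\
[k(a_1,a_1),k(a_2,a_2)]\bigr)
\]
with $k\in\Pol_2(\m A)$. If the first two entries $c,d$ of such a tuple are
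equal, then so are the last two. If $c\ne d$, then Lemma~\ref{lm:cancel}, with
$a=a_2$ and $u_i=a_i$, gives $\ell$ such that
\[
\ell(k(a_1,a_1),a_1)=\ell(c,a_2)\ne\ell(d,a_2).
\]
The polynomial $(x_1,x_2)\mapsto(\ell(x_1,a_1),\ell(x_2,a_2))$ of $\m L$ sends
$(k(a_1,a_1),c)$ into $0_A$ and $(k(a_1,a_1),d)$ outside $0_A$. So the last two
entries differ. This proves (B2).

The choice $k(x,y)=x$ gives a nontrivial tuple. The polynomials $k$ depending
only on $y$ give $(c_2,c_2,[c_1,c_2],[c_1,c_2])\in T$ for every $(c_1,c_2)\in L$.
Hence $T$ is a bridge with left anchor $L$ and right anchor
$R\subseteq\varphi$. Lemma~\ref{lm:cent} and \eqref{eq:phi} give $(0:R)=\varphi$.

If $\theta\wedge\varphi=0$, then $\theta\le(0:\varphi)\le(0:R)=\varphi$, so
$\theta=0$. Thus $\m D$ is subdirectly irreducible with monolith $\varphi$, and
$T$ is good. By Theorem~\ref{thm:nonab}, applied to the converse of $T$, the
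congruence $\varphi$ is abelian. Hence $(0:\varphi)=\varphi$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\calV$ be any locally finite variety, and let $\m A,\m B\in\calV$ be
subdirectly irreducible with monoliths $\mu,\kappa$. The following are
equivalent:
\begin{enumerate}
\item There is a good bridge from $\m A$ to $\m B$.
\item There is a bridge from $\m A$ to $\m B$ which satisfies \textup{(B3)} and
whose anchors are contained in $\mu$ and $\kappa$.
\item There are $\m C\in\calV$, surjective homomorphisms $f_1:\m C\to\m A$ and
$f_2:\m C\to\m B$, and congruences $\psi<\tau$ of $\m C$, such that
\[
(\ker f_1,f_1^{-1}(\mu))\searrow(\psi,\tau)\nearrow(\ker f_2,f_2^{-1}(\kappa)).
\]
\end{enumerate}
If $\m A,\m B$ are finite, then $\m C$ can be taken finite. If $\m A,\m B$ are
finite, or more generally if $\mu,\kappa$ contain minimal anchors, then
\textup{(1)--(3)} are equivalent to
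\begin{enumerate}
\item[(4)] $D(\m A)\cong D(\m B)$.
\end{enumerate}
In all cases, there is a bridge with anchors $\mu,\kappa$ if and only if there is
a similarity bridge from $\m A$ to $\m B$.
\end{thm}

\begin{proof}
Clearly (2) implies (1). For (3)$\Rightarrow$(2) we use a construction of Zhuk
\cite[\S5.5]{zhuk2024}. Since $\tau\wedge\ker f_1=\tau\wedge\ker f_2<\tau$, the
relation
\[
\{(f_1(\xi),f_1(\eta),f_2(\xi),f_2(\eta)):(\xi,\eta)\in\tau\}
\]
is a bridge. It satisfies (B3), and its anchors lie inside $\mu$ and $\kappa$.

Assume (1). If either monolith is nonabelian, Theorem~\ref{thm:nonab} gives an
isomorphism $\gamma:\m A\to\m B$. Then (3) holds with $\m C=\m A$,
$f_1=\mathrm{id}$, $f_2=\gamma$ and $(\psi,\tau)=(0,\mu)$, and the bridge just
displayed is a similarity bridge. So assume both monoliths are abelian.
Theorem~\ref{thm:ab}(2) gives (2), and also the last assertion of the theorem.

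To prove (3), let $T$ be as in (2), with trace $S$, and fix a nontrivial
$\sft=(a_1,a_2,b_1,b_2)\in T$. By (B3), $s_i=(a_i,b_i)$ belongs to $S$ for
$i=1,2$.

\medskip\noindent\textbf{Claim.}
\emph{If $p,q\in\Pol_2(\m S)$ and $p(x,x)=q(x,x)$ for all $x\in S$, then}
\[
p(a_1,a_2)=q(a_1,a_2)\iff p(b_1,b_2)=q(b_1,b_2).
\]

By symmetry, suppose that $p(b_1,b_2)=q(b_1,b_2)$ while $c=p(a_1,a_2)$ and
$d=q(a_1,a_2)$ are distinct. Both $c$ and $d$ are $\mu$-related to
$p(a_2,a_2)=q(a_2,a_2)$. We verify \eqref{eq:dom} for $f=p(\cdot,a_2)$ and
$u_i=a_i$. Let $g\in\Pol_1(\m S)$ be such that $gp(\cdot,s_2)$ collapses $\sft$.
The polynomials $gp(\cdot,s_2)$ and $gq(\cdot,s_2)$ agree at $b_1$ and at $b_2$,
so the second one collapses $\sft$ as well. Hence
$g(c)=gp(a_2,a_2)=gq(a_2,a_2)=g(d)$, as required.

Take $\ell$ from Lemma~\ref{lm:cancel}, with $k=p$ and $a=a_2$, and lift it to
$\m S$. Put
\[
F(y)=\ell(p(s_1,y),y),\qquad G(y)=\ell(q(s_1,y),y).
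\]
Then $F$ collapses $\sft$. Since $F$ and $G$ agree at $b_1$ and at $b_2$, so does
$G$. They also agree at $a_1$. Therefore
$\ell(c,a_2)=F(a_2)=F(a_1)=G(a_1)=G(a_2)=\ell(d,a_2)$, contrary to the choice of
$\ell$. This proves the Claim.

\medskip
Let $\m C$ be the free algebra in $\calV$ on generators $x_s$, $s\in S$. It is
finite if $\m A,\m B$ are. Define $f_1(x_{(a,b)})=a$ and $f_2(x_{(a,b)})=b$, and
let $\tau=\Cg(x_{s_1},x_{s_2})$. As $(a_1,a_2)$ generates $\mu$, we have
$\tau\vee\ker f_1=f_1^{-1}(\mu)$. Likewise $\tau\vee\ker f_2=f_2^{-1}(\kappa)$.

Given $(\xi,\eta)\in\tau$, write $\xi=P(x_{s_1},x_{s_2},\bar z)$ and
$\eta=Q(x_{s_1},x_{s_2},\bar z)$, where $P,Q$ are terms and $\bar z$ lists other
generators. The endomorphism which sends $x_{s_2}$ to $x_{s_1}$ and fixes the
remaining generators collapses $\tau$. So $\calV$ satisfies
$P(x,x,\bar z)\approx Q(x,x,\bar z)$. Substituting $s$ for each $x_s$ in $\bar z$
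gives polynomials $p,q$ as in the Claim. Thus
$f_1(\xi)=f_1(\eta)\iff f_2(\xi)=f_2(\eta)$, and (3) holds with
$\psi=\tau\wedge\ker f_1=\tau\wedge\ker f_2$.

Finally, suppose $L\subseteq\mu$ and $R\subseteq\kappa$ are minimal anchors. If
(1) holds, then Lemma~\ref{lm:equiv} gives a bridge with anchors $L,R$. Item (4)
follows from Lemma~\ref{lm:syn} if both monoliths are abelian, and from
Theorem~\ref{thm:nonab} otherwise. Conversely, (4) and Theorem~\ref{thm:D} give
$\m A\sim D(\m A)\cong D(\m B)\sim\m B$, so (1) holds by Lemma~\ref{lm:equiv}.
\end{proof}

\begin{rem}
Suppose $\calV$ has a Taylor term, and hence a weak difference term. An abelian
monolith $\mu$ is then itself a minimal anchor, by \cite[Lemma 3.1]{similar}.
Willard's difference algebra is the quotient of $\mu\le\m A^2$ by $\Delta_\mu$.
By \cite[Corollary 4.8]{similar}, it is subdirectly irreducible and the image of
$0_A$ is a transversal for its monolith. So no nonzero congruence saturates that
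image, and $\Omega_\mu=\Delta_\mu$. The two definitions of $D(\m A)$ therefore
agree, and Theorem~\ref{thm:main} contains \cite[Corollary 6.11]{bridges}.
\end{rem}

Perspective covers cannot be separated by unary polynomials; see
\cite{bulatov}. Together with Theorem~\ref{thm:main}, the next result supplies a
converse, in which one is allowed to pass to a finite preimage of the algebra.

\begin{cor}\label{cor:sep}
Let $\m A,\m B$ be finite subdirectly irreducible algebras in a common signature,
with monoliths $\mu,\kappa$. Then $\m A\sim\m B$ if and only if there is a
subdirect $\m S\le\m A\times\m B$ such that the unary polynomials of $\m S$
collapsing $\mu$ are exactly those collapsing $\kappa$.
\end{cor}

\begin{proof}
If $T$ is a bridge with anchors inside $\mu,\kappa$, take $S=\tr(T)$. A unary
polynomial of $\m S$ collapses $\mu$ exactly when it collapses every tuple of
$T$, and the same holds for $\kappa$.

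Conversely, given $\m S$, let $\eta_1,\eta_2$ be its projection kernels and
$\eta_1^+,\eta_2^+$ their upper covers. By hypothesis, $(\eta_1,\eta_1^+)$ and
$(\eta_2,\eta_2^+)$ have the same minimal sets. Let $U$ be one of them. By
Proposition~\ref{prp:tct}(1), we can choose distinct $\mu$-related
$a_1,a_2\in\pr_1(U)$ and distinct $\kappa$-related $b_1,b_2\in\pr_2(U)$. By the
same result, any $f\in\Pol_1(\m S)$ separating one of these pairs has a
polynomial left inverse on $U$, and so separates the other. Hence
$(a_1,a_2,b_1,b_2)$ generates a good bridge over $S$.
\end{proof}

We finish by treating arbitrary bridges between finite algebras. Let $L$ be a
minimal anchor of a finite algebra $\m A$, and let $\delta$ be a congruence
maximal with respect to $\delta\cap L=0_A$. Every congruence strictly above
$\delta$ contains $L$. So $\m A/\delta$ is subdirectly irreducible, and its
monolith contains the image $L/\delta$ of $L$. This image is a minimal anchor,
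because each of its nondiagonal pairs generates it. Moreover
\[
T_{L,\delta}=\{(a_1,a_2,a_1/\delta,a_2/\delta):(a_1,a_2)\in L\}
\]
is a bridge with anchors $L,L/\delta$ which satisfies (B3). Let $\mathcal D(\m A)$
be the set of isomorphism types of the algebras $D(\m A/\delta)$ arising from all
such pairs $(L,\delta)$.

\begin{thm}\label{thm:all}
Let $\m A,\m B$ be any finite algebras in a common signature, and let
$\rho,\sigma$ be any congruences of $\m A,\m B$ other than $A^2,B^2$. The
following are equivalent:
\begin{enumerate}
\item There is a bridge from $(\m A,\rho)$ to $(\m B,\sigma)$.
\item There is such a bridge satisfying \textup{(B3)}.
\item $\mathcal D(\m A/\rho)\cap\mathcal D(\m B/\sigma)\ne\varnothing$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\rho$ and $\sigma$ are zero. We work in the locally finite
variety generated by $\m A$ and $\m B$. Clearly (2) implies (1).

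(1)$\Rightarrow$(3). As in \cite[Lemma 4.8]{bridges}, restrict the bridge to a
minimal anchor on the left and then to one on the right. This gives a bridge $T$
with minimal anchors $L,R$. Choose congruences $\delta,\varepsilon$ for $L,R$ as
above. Composing the converse of $T_{L,\delta}$ with $T$ and $T_{R,\varepsilon}$
gives a good bridge from $\m A/\delta$ to $\m B/\varepsilon$. So
$D(\m A/\delta)\cong D(\m B/\varepsilon)$ by Theorem~\ref{thm:main}.

(3)$\Rightarrow$(2). Let $(L,\delta)$ and $(R,\varepsilon)$ witness (3), so that
$\m A/\delta\sim\m B/\varepsilon$. If the monoliths are abelian, then
Lemma~\ref{lm:equiv} and Theorem~\ref{thm:ab}(2) give a bridge with anchors
$L/\delta,R/\varepsilon$ satisfying (B3). Otherwise there is an isomorphism
$\gamma:\m A/\delta\to\m B/\varepsilon$. By Proposition~\ref{prp:tct}(3), after
replacing $R$ with $R^{-1}$ if necessary, $\gamma$ carries $L/\delta$ onto
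$R/\varepsilon$. Then $\{(x,y,\gamma(x),\gamma(y)):(x,y)\in L/\delta\}$ is such a
bridge. In either case, compose it with $T_{L,\delta}$ on the left and with the
converse of $T_{R,\varepsilon}$ on the right.
\end{proof}

\section{Limits of the results}\label{sec:ex}

The first example shows that Theorem~\ref{thm:main} does not extend to all
varieties, even for bridges whose anchors are the full monoliths.

\begin{exmp}
Let $A=\mathbb N$ and $B=\mathbb N^2$. Let $h:B\to A$ be the first projection,
with kernel $\kappa$. Fix an injection
$\langle\cdot,\cdot\rangle:\mathbb N^2\to\mathbb N\setminus\{0\}$. Define $*$ on
$A$ and $B$ by
\[
x*y=\langle x,y\rangle,\qquad
(x,u)*(y,v)=(\langle x,y\rangle,\langle u,v\rangle)\qquad\text{if $y\ne0$},
\]
and by $x*0=0$ and $(x,u)*(0,v)=(0,v)$. For each automorphism of the relational
structure $(B,\kappa)$, add a unary operation which acts on $B$ as that
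permutation and on $A$ as the induced permutation. Then $h$ is a homomorphism.
The unary operations have one orbit on $A^2\setminus0_A$ and two on
$B^2\setminus0_B$. Hence $\m A$ is simple and $\m B$ is subdirectly irreducible
with monolith $\kappa$. Put
\[
T=\bigl((A^2\setminus0_A)\times(\kappa\setminus0_B)\bigr)\ \cup\
\{(h(b),h(b),b,b):b\in B\}.
\]

The unary operations preserve $T$. Let $\sft,\sfu\in T$. In both algebras a
product determines its right factor, so if $\sfu$ is nontrivial then $\sft*\sfu$
lies in the first part of $T$. Suppose instead that $\sfu=(h(b),h(b),b,b)$. If
$h(b)=0$, then $\sft*\sfu=\sfu$. If $h(b)\ne0$, then right multiplication by
$h(b)$ and by $b$ is injective, so $\sft*\sfu$ lies in the same part of $T$ as
$\sft$. Thus $T$ is a bridge with anchors $A^2,\kappa$.

Suppose some bridge satisfying (B3) contains a nontrivial tuple
$(a_1,a_2,b_1,b_2)$ with $(b_1,b_2)\in\kappa$. Applying a unary operation, we may
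assume $a_1=0$. By (B3) and \eqref{eq:collapse},
\[
a_1*a_i=a_2*a_i\iff b_1*b_i=b_2*b_i\qquad(i=1,2).
\]
This says that $a_i=0\iff h(b_i)=0$. Since $h(b_1)=h(b_2)$, we get $a_2=0=a_1$, a
contradiction. So condition (1) of Theorem~\ref{thm:main} holds and condition (2)
fails. Condition (3) fails too, as the proof of (3)$\Rightarrow$(2) is valid in
any variety.
\end{exmp}

The second example shows that the anchors in Theorem~\ref{thm:main}(2) cannot be
required to equal the monoliths.

\begin{exmp}
Let $\Gamma$ be a tree with three edges $\{x_i,y_i\}$, $i=1,2,3$. For
$i,j\in\{1,2,3\}$, define a unary operation $f_{ij}$ on its vertices: delete the
$i$th edge, send the component of $x_i$ to $x_j$, and send the other component to
$y_j$. Any two vertices are separated by some edge, so the resulting algebra is
simple. Let $\m A$ come from the star, and let $\m B$ come from the path, with
edges $\{x_i',y_i'\}$. Then
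\[
(0_A\times0_B)\cup\{(x_i,y_i,x_i',y_i'):i=1,2,3\}
\]
is a good bridge. The two ends of the path are separated by all of
$f_{11},f_{21},f_{31}$, whereas no two vertices of the star are. By
\eqref{eq:collapse}, no bridge from $\m A$ to $\m B$ has right anchor $B^2$.
\end{exmp}

The last example shows that goodness is needed in Theorem~\ref{thm:main}(1).

\begin{exmp}
Let $\m A=(\{0,1,2\};f,g)$, where $g$ is the transposition of $1$ and $2$,
$f(0)=0$, and $f(1)=f(2)=1$. Then $\m A$ is subdirectly irreducible, and its
monolith $\mu$ has classes $\{0\}$ and $\{1,2\}$. For
$L=0_A\cup\{(0,1),(0,2)\}$, the relation $T_{L,\mu}$ is a bridge from $\m A$ to
the simple algebra $\m A/\mu$. No good bridge exists, since $f$ collapses $\mu$
and is the identity on $\m A/\mu$.
\end{exmp}

\end{document}
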